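\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\qf}{\mathsf{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\le}{\leqslant}
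\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Fano foliations of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fano foliations whose index exceeds half their rank, with arbitrary singularities. On manifolds of Picard number one we prove a sharp bound for the index, and show that it is attained exactly by linear projections. We then describe del Pezzo foliations of rank at least $3$ on all complex projective manifolds, and Mukai foliations of rank at least $5$ on manifolds of Picard number one other than $\p^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the global geometry of a holomorphic foliation is encoded in its canonical class, and the minimal model program suggests looking first at the cases where this class has a sign. A foliation $\sF\subsetneq T_X$ on a complex projective manifold is a \emph{Fano foliation} if $-K_\sF$ is ample. This notion is due to Araujo and Druel \cite{AD13}.

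As for Fano manifolds, positivity is measured by the \emph{index} $\iota_\sF$, the maximal divisibility of $-K_\sF$ in $\Pic(X)$. If $\sF$ has rank $r$, then $\iota_\sF\le r$, and the extremal foliations are the linear projections of $\p^n$ (\cite[Theorem 1.1]{ADK08}, \cite[Th\'eor\`eme 3.8]{DC05}). Fano foliations of index $r-1$ and $r-2$ are called \emph{del Pezzo} and \emph{Mukai} foliations, respectively.

The del Pezzo foliations on $\p^n$ are those of degree $1$, and they are listed in \cite[Theorem 6.2]{LPT13}. On any other manifold, del Pezzo foliations have algebraic leaves (\cite[Theorem 1.1]{AD13}). The normalization $\tilde e:\tilde F\to X$ of the closure of a general leaf then carries a natural effective divisor $\tilde\Delta$ with $K_{\tilde F}+\tilde\Delta\sim\tilde e^*K_\sF$. The pair $(\tilde F,\tilde\Delta)$ is the \emph{general log leaf}. By studying it, Araujo and Druel proved the following.

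\begin{thm}[{\cite[Theorem 1.3]{AD16}}]\label{thm:AD}
Let $X\not\cong\p^n$ be an $n$-dimensional Fano manifold with $\rho(X)=1$, carrying a del Pezzo foliation $\sF$ of rank $r\ge3$. Assume that the general log leaf is log canonical, and that $\sF$ is locally free along the closure of a general leaf. Then $X$ is a quadric, and $\sF$ comes from a linear projection $\p^{n+1}\map\p^{n-r}$.
\end{thm}

Figueredo \cite{Fig22} replaced these two assumptions with log canonicity in the sense of McQuillan. No assumption on the singularities is needed in codimension $1$ (\cite{LPT13}, \cite{AD14}) or in codimension $2$ (\cite{AD17}). The proofs in \cite{AD16} and \cite{Fig22} rely on a point common to the closures of the general leaves. Without log canonicity such a point need not exist, even on a quadric (Example~\ref{ex:families}).

In this paper we remove all assumptions on the singularities, and we replace the del Pezzo condition with the inequality $\iota_\sF>r/2$. If $X$ is a Fano manifold with $\Pic(X)=\bZ[\sA]$ and $\sA$ ample, a \emph{linear projection} of $X$ will mean a dominant rational map $X\map\p^q$ given by $q+1$ sections of $\sA$. Our main result reads as follows.

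\begin{thm}\label{thm:main}
Let $X$ be an $n$-dimensional Fano manifold with $\rho(X)=1$ and index $\iota_X$. Let $\sF$ be a Fano foliation of rank $r$ on $X$ with $\iota_\sF>r/2$. Then
$$
n+1-\iota_X\ \le\ r-\iota_\sF .
$$
Equality holds if and only if $\sF$ is induced by a linear projection $X\map\p^{n-r}$.
\end{thm}

Nothing is assumed about the linear system $|\sA|$: the existence of the sections is part of the conclusion. Both the bound and the range are optimal. Equality occurs for every rank and index with $r/2<\iota_\sF\le r$ (Example~\ref{ex:sharp}). For every rank and index with $1\le\iota_\sF\le r/2$, the coindex $n+1-\iota_X$ can be arbitrarily large (Example~\ref{ex:grass}).

For del Pezzo foliations we can also drop the assumption on the Picard number.

\begin{thm}\label{thm:dP}
Let $\sF$ be a del Pezzo foliation of rank $r\ge3$ on a complex projective manifold $X$. Then one of the following holds.
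\begin{enumerate}
\item Either $X\cong\p^n$ and $\sF$ has degree $1$, or $X\cong Q^n$ and $\sF$ is induced by a linear projection.
\item There is an almost proper map $X\map Y$ with $\dim Y>0$ and $\sF\subsetneq T_{X/Y}$. The general fiber, together with the restriction of $\sF$, is as in \textup{(1)}.
\item $r=3$, $X$ is a $\p^m$-bundle over $\p^k$, and $\sF\not\subset T_{X/\p^k}$.
\end{enumerate}
In particular, Theorem~\ref{thm:AD} holds with no assumption on the singularities of $\sF$.
\end{thm}

The foliations in (3) are listed in \cite[Section 9]{AD13}. Case (2) does not appear in the log canonical classification. It occurs in every rank, over every base, and with both kinds of fiber (Example~\ref{ex:families}).

Our last result extends to arbitrary codimension, in rank at least $5$, the classification of codimension $1$ Mukai foliations on manifolds of Picard number one given in \cite{AD17}.

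\begin{thm}\label{thm:mukai}
Let $\sF$ be a Mukai foliation of rank $r\ge5$ and codimension $q$ on an $n$-dimensional Fano manifold $X\not\cong\p^n$ with $\rho(X)=1$. Then one of the following holds.
\begin{enumerate}
\item $\iota_X=n-1$, and $\sF$ is induced by a linear projection $X\map\p^q$.
\item $X\cong Q^n$, and $\sF$ is induced by a dominant map $Q^n\map\p(1^q,2)$ given by $q$ linear forms and a quadratic form.
\item $X\cong Q^n$, and $\sF$ is the pullback under a linear projection $Q^n\map\p^{q+1}$ of a foliation generated by a global vector field.
\end{enumerate}
\end{thm}

\begin{rem}
Del Pezzo foliations of rank $2$ and Mukai foliations of rank $3$ or $4$ lie outside the range of Theorem~\ref{thm:main}, and are not treated here. In Theorem~\ref{thm:dP}(2) we do not describe the special fibers, and we do not show that the map extends to a morphism.
\end{rem}

The proof of Theorem~\ref{thm:main} does not use log leaves. We join two minimal rational curves at a point. When $\iota_\sF>r/2$, the ample parts of $\sF$ along the two curves meet at the node. This lets us move the node along a complete curve while keeping one point of each component fixed. Certain covectors and jets extend over the surface swept out by the first component, and a degree count on the second surface constrains them. For covectors this gives the inequality. For $2$-jets it gives, in the case of equality, a flat connection whose horizontal sections define the projection.

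Several ideas come from earlier work. Hwang and Mok bounded subsheaves of $T_X$ by applying Zak's theorem on tangencies to smooth varieties of minimal rational tangents (see \cite{Hwa98}, \cite{Hwa01}), and a threshold $1/2$ already appears there. Proposition~\ref{prop:span} is a substitute for that argument which needs no smoothness. Building a connection from rational curves is a standard device of twistor theory (\cite{Hit82}; compare also \cite{AW01}). The reduction in the proof of Theorem~\ref{thm:dP} follows \cite[Section 8]{AD13} and \cite{Fig22}. Lemma~\ref{lemma:linear} is an analogue on the quadric of de Medeiros' dichotomy for linear decomposable forms \cite{Med00}.

\medskip

\noindent{\bf Notation and conventions.}
The base field is $\bC$, and $Q^n$ denotes a smooth quadric in $\p^{n+1}$. Projective bundles are taken in the sense of Grothendieck.

A \emph{distribution} on a manifold $X$ is a nonzero saturated subsheaf $\sD\subset T_X$. We set $N_\sD=(T_X/\sD)^{**}$. The locus $\Sing(\sD)$ where $T_X/\sD$ is not locally free has codimension at least $2$. For $x\notin\Sing(\sD)$, the fiber of $\sD$ is written $\sD_x\subset T_xX$. A \emph{foliation} is a distribution $\sF\ne T_X$ closed under the Lie bracket, and $\sO_X(-K_\sF)=\det\sF$.

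A dominant rational map $\varphi:X\map Y$ \emph{induces} the saturated subsheaf $T_{X/Y}\subset T_X$ that is generically $\ker d\varphi$. The map is \emph{almost proper} if it restricts to a proper morphism between dense open subsets.

If $\sE$ is a vector bundle on $\p^1$, then $\sE^+$ is the sum of its summands of positive degree. The bundle of $k$-jets of sections of a vector bundle $\sL$ is denoted by $J^k\sL$, and the $k$-jet of a section $s$ by $j^ks$.

\section{Preliminaries}

Throughout this section, $X$ is a uniruled projective manifold of dimension $n$, and $\sA$ is an ample line bundle on $X$.

\subsection{Minimal rational curves}

The facts recalled here can be found in \cite[II.2, II.3 and IV.2--4]{Kol96}.

\begin{say}\label{say:minimal}
Fix a \emph{minimal dominating family} $H$. This is an irreducible component of $\operatorname{RatCurves}^n(X)$ such that, for general $x\in X$, the set $H_x$ of its members through $x$ is nonempty and complete. There is a dense open subset $X^\circ\subset X$ such that, for $x\in X^\circ$, the set $H_x$ is complete and consists of free curves.

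Let $M\subset\Hom(\p^1,X)$ be the variety of birational parametrizations of the free members of $H$. It is smooth and irreducible, with tangent space $H^0(\p^1,f^*T_X)$ at $f$. For every $\zeta\in\p^1$, the evaluation map $\ev_\zeta:M\to X$ is smooth. A general $f\in M$ avoids any given closed subset of codimension at least $2$, and satisfies
$$
f^*T_X\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus n-1-p}.
$$
Here $\sO(2)$ is the image of $T_{\p^1}$, and $p=\dim H_x$ for general $x$.

For $f\in M$, set $T_f^+=(f^*T_X)^+$, with fibers $T^+_f(\zeta)\subset T_{f(\zeta)}X$. We fix nonzero tangent vectors to $\p^1$ at $0$ and $\infty$, and write $f'(0)$ and $f'(\infty)$ for their images. For $\zeta\in\{0,\infty\}$, the splitting of $f^*T_X$ gives the following.
\begin{enumerate}
\item[(a)] The differential at $f$ of the map $\ev_\zeta^{-1}(x)\to T_xX$, $f\mapsto f'(\zeta)$, sends a section vanishing at $\zeta$ to its derivative at $\zeta$. Its image is $T^+_f(\zeta)$.
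\item[(b)] Evaluation at $\zeta$ identifies $H^0(\p^1,f^*\Omega^1_X)$ with the annihilator of $T^+_f(\zeta)$.
\end{enumerate}
Let $\sW$ be the distribution whose fiber at a general point $x$ is spanned by the vectors $g'(0)$, for $g\in\ev_0^{-1}(x)$. By (a), $T_f^+\subset f^*\sW$ for general $f$.
\end{say}

\begin{say}\label{say:quotient}
We call $H$ a \emph{family of lines} if its members have $\sA$-degree $1$. In this case $H$ is complete, and we consider its \emph{quotient} $\psi:X\map Y$. This is an almost proper map whose general fiber $Z$ is an equivalence class for the relation of being joined by a chain of members of $H$. In particular, $\sW\subset T_{X/Y}$.

Every curve in $Z$ is numerically proportional in $X$ to the members of $H$ (\cite[IV.3.13.3]{Kol96}). The manifold $Z$ is rationally connected. So it has no nonzero holomorphic forms of positive degree, and numerically trivial line bundles on $Z$ are trivial. It follows that $\omega_Z^{-1}\cong\sA^{p+2}|_Z$.
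\end{say}

\begin{lemma}\label{lemma:forms}
Let $H$ be a family of lines, and let $\sD\subset T_{X/Y}$ be a distribution. If $\deg f^*N_\sD=0$ for general $f\in M$, then $\sD=T_{X/Y}$.
\end{lemma}

\begin{proof}
Set $k=\rk\sD$. By \ref{say:quotient}, $\det\sD|_Z\cong\omega_Z^{-1}$. The inclusion $\sD\subset T_{X/Y}$ therefore gives a nonzero section of $\wedge^kT_Z\otimes\omega_Z\cong\Omega_Z^{\dim Z-k}$. Hence $k=\dim Z$.
\end{proof}

\subsection{Chains of two rational curves}

We start with an extension lemma.

\begin{lemma}\label{lemma:extension}
Let $\pi:S\to\Gamma$ be a $\p^1$-bundle over a smooth connected projective curve, with fibers $S_t$ and a section $\sigma\subset S$. Let $\sE$ be a vector bundle on $S$, and let $k\ge1$ be such that $H^0(S_t,\sE(-k\sigma)|_{S_t})=0$ for all $t$. Let $\xi$ be a section of $\sE|_{k\sigma}$. Suppose that, for all $t$ in a nonempty Euclidean open subset of $\Gamma$, the restriction of $\xi$ to $k\sigma\cap S_t$ extends to $S_t$. Then $\xi$ extends to a section of $\sE$.
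\end{lemma}

\begin{proof}
We have $\pi_*\sE(-k\sigma)=0$, and $R^1\pi_*\sE(-k\sigma)$ is locally free and commutes with base change. Consider the exact sequence
$$
0\to\pi_*\sE\to\pi_*(\sE|_{k\sigma})\to R^1\pi_*\sE(-k\sigma).
$$
The image of $\xi$ in the last term vanishes on a nonempty open set, so it is zero.
\end{proof}

\begin{say}\label{say:beta}
A \emph{chain} is a pair $(f,g)\in M\times M$ with $f(0)=g(0)$. Chains form a smooth scheme $M\times_XM$, possibly reducible. Both projections to $M$ are smooth, so each irreducible component dominates both factors. A \emph{general chain} is a general point of any irreducible component.

Let $\sD$ be a distribution such that
\begin{equation}\label{eq:half}
2\rk(f^*\sD)^+>\rk\sD\qquad\text{for general }f\in M.
\end{equation}
When $f(\infty)\notin\Sing(\sD)$, let $\beta(f)$ be the class of $f'(\infty)$ in the total space of $N_\sD$. Thus $\beta(f)$ also records the point $f(\infty)$. We read off two facts from \ref{say:minimal}(a).
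\begin{enumerate}
\item[(c)] Sections of $f^*\sD$ vanishing at $\infty$ lie in the kernel of $d_f\beta$.
\item[(d)] The vertical vectors in the image of $d_f\beta$ form the subspace $\big(T_f^+(\infty)+\sD_{f(\infty)}\big)/\sD_{f(\infty)}$.
\end{enumerate}
\end{say}

\begin{lemma}\label{lemma:move}
Assume \eqref{eq:half}, and let $(f,g)$ be a general chain. Then there are a smooth irreducible curve $\Gamma^\circ$, a point $o\in\Gamma^\circ$, and an algebraic family of chains $(f_t,g_t)_{t\in\Gamma^\circ}$ with $(f_o,g_o)=(f,g)$, such that $\beta(f_t)$ and $g_t(\infty)$ are constant, while the node $\gamma(t)=f_t(0)=g_t(0)$ is not.
\end{lemma}

\begin{proof}
By \eqref{eq:half}, the fibers at $0$ of $(f^*\sD)^+$ and $(g^*\sD)^+$ share a nonzero vector. So there are sections $v$ of $f^*\sD$ and $w$ of $g^*\sD$, both vanishing at $\infty$, with $v(0)=w(0)\ne0$. The pair $(v,w)$ is tangent to $M\times_XM$. By (c), it lies in the kernel of the differential of $\Psi:(f,g)\mapsto(\beta(f),g(\infty))$.

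Since the chain is general, $\Psi$ has constant rank near it. Hence the fiber of $\Psi$ is smooth at $(f,g)$, with tangent space $\ker d\Psi$. As $v(0)\neq0$, the node is not constant on the component of this fiber through $(f,g)$. Choose in this component an irreducible curve through $(f,g)$ on which the node is not constant, and normalize it.
\end{proof}

\begin{say}[Two ruled surfaces]\label{say:surfaces}
In the situation of Lemma~\ref{lemma:move}, set $x_1=f(\infty)$ and $x_2=g(\infty)$. Both points lie in $X^\circ$. Let $\Gamma$ be the smooth completion of $\Gamma^\circ$, and extend $\gamma$ to $\Gamma$. The maps $\Gamma^\circ\to H_{x_i}$ also extend to $\Gamma$. Pulling back the universal family, we obtain $\p^1$-bundles and morphisms
$$
\pi_i:S_i\to\Gamma,\qquad e_i:S_i\to X\qquad(i=1,2),
$$
which extend the families $(f_t)$ and $(g_t)$. Every fiber of $\pi_i$ is mapped birationally to a free member of $H$. The points $\infty$ and $0$ give distinct sections $\sigma_i$ and $\tau_i$ of $\pi_i$, with $e_i\circ\sigma_i\equiv x_i$ and $e_i\circ\tau_i=\gamma$.

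Numerically, $\tau_2-\sigma_2$ is $c$ times a fiber, for some integer $c$. Intersecting with $e_2^*\sA$ gives $\deg\gamma^*\sA=c\deg g^*\sA$. Therefore
\begin{equation}\label{eq:degree}
\deg\tau_2^*T_{S_2/\Gamma}=\tau_2^2=\tau_2\cdot\sigma_2+c\ \ge\ \frac{\deg\gamma^*\sA}{\deg g^*\sA}\ >\ 0.
\end{equation}
\end{say}

\begin{prop}\label{prop:span}
Let $\sD$ be a distribution satisfying \eqref{eq:half}. For general $f\in M$,
$$
\sW_{f(\infty)}\subset T^+_f(\infty)+\sD_{f(\infty)}\qquad\text{and}\qquad\deg f^*N_\sW=0.
$$
\end{prop}

\begin{proof}
We first prove the following claim: \emph{if $h\in H^0(\p^1,f^*\Omega^1_X)$ and $h(\infty)$ annihilates $\sD_{f(\infty)}$, then $h$ annihilates $f^*\sW$.}

Let $(f,g)$ be a general chain, and use the notation of \ref{say:surfaces}. The map $\beta$ has constant rank near $f$, so it is locally a submersion onto a submanifold. Since $\beta(f_t)$ is constant, the image of $d_{f_t}\beta$ does not depend on $t$, for $t$ close to $o$. By (d), neither does the subspace $T^+_{f_t}(\infty)+\sD_{x_1}$. The covector $h(\infty)$ annihilates this subspace for $t=o$. So, by (b), it extends to a section of $f_t^*\Omega^1_X$ for all $t$ close to $o$.

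All fibers of $\pi_1$ give free curves. We may therefore apply Lemma~\ref{lemma:extension} to $e_1^*\Omega^1_X$, with $k=1$ and $\xi$ the constant section $h(\infty)$ along $\sigma_1$. We obtain a section of $e_1^*\Omega^1_X$, which restricts to $h$ over $o$ by (b). Its restriction to $\tau_1$ is a section of
$$
\tau_1^*e_1^*\Omega^1_X=\gamma^*\Omega^1_X=\tau_2^*e_2^*\Omega^1_X .
$$
The image of this section in $\tau_2^*\Omega^1_{S_2/\Gamma}$ is zero by \eqref{eq:degree}. At $o$, this says that $h(0)$ annihilates $g'(0)$.

For general $f$, the maps $g$ such that $(f,g)$ is a general chain are dense in $\ev_0^{-1}(f(0))$. Hence $h(0)$ annihilates $\sW_{f(0)}$. The same applies to $f\circ\mu$, for every automorphism $\mu$ of $\p^1$ that fixes $\infty$ and is close to the identity. Thus $h$ annihilates $f^*\sW$ near $0$, and so everywhere. This proves the claim.

The first assertion follows from the claim and (b). Set $a=\rk(f^*\sD)^+$. Since $(f^*\sD)^+\subset T_f^+\cap f^*\sD$, we get
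\begin{equation}\label{eq:rank}
\rk\sW\ \le\ p+1+\rk\sD-a\ <\ p+1+a\ \le\ 2(p+1).
\end{equation}
As $T_f^+\subset f^*\sW$, the distribution $\sW$ itself satisfies \eqref{eq:half}. By (b), every covector at $f(\infty)$ that annihilates $\sW$ extends to a section of $f^*\Omega_X^1$. By the claim applied to $\sW$, this is a section of $f^*N_\sW^*$. So $f^*N_\sW^*$ is generically generated by global sections. Its dual is globally generated, and hence its degree is zero.
\end{proof}

\section{Foliations}

\subsection{Fano foliations and minimal rational curves}

\begin{say}\label{say:bott}
Let $\sF$ be a foliation, and $f:\p^1\to X\setminus\Sing(\sF)$ a curve tangent to $\sF$. Then Bott's partial connection induces a holomorphic connection on $f^*N_\sF$. In particular, $\deg f^*N_\sF=0$.
\end{say}

\begin{prop}\label{prop:fiber}
Let $\sF$ be a foliation of rank $r$ on a projective manifold $X$, with $\det\sF\cong\sA^d$ for an ample line bundle $\sA$ and an integer $d>r/2$. Let $H$ be a minimal dominating family whose general member is not tangent to $\sF$. Then $H$ is a family of lines, $\sF$ satisfies \eqref{eq:half}, and $\sW=T_{X/Y}$. Moreover, the general fiber $Z$ of the quotient $X\map Y$ satisfies
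$$
\omega_Z^{-1}\cong\sA^{p+2}|_Z\qquad\text{and}\qquad\dim Z\le p+1+r-d.
$$
\end{prop}

\begin{proof}
For general $f$, the subbundle $f^*\sF\subset f^*T_X$ does not contain $\sO(2)$. So its summands have degree at most $1$. With $a=\rk(f^*\sF)^+$, we get
$$
2d>r\ge a\ge d\deg f^*\sA.
$$
Thus $\deg f^*\sA=1$ and $a\ge d>r/2$. Proposition~\ref{prop:span} and Lemma~\ref{lemma:forms} now give $\sW=T_{X/Y}$. The remaining assertions follow from \ref{say:quotient} and \eqref{eq:rank}.
\end{proof}

\subsection{Basic sections and their jets}

\begin{say}\label{say:basic}
Let $\sF$ be a foliation of codimension $q$ with $\det N_\sF\cong\sA^l$ for some $l\ge1$. It is defined by a form $\omega\in H^0(X,\Omega_X^q\otimes\sA^l)$ that does not vanish on $X\setminus\Sing(\sF)$. We work on this open set, in the analytic topology. Locally
$$
\omega=dz_1\wedge\dots\wedge dz_q\otimes s_0^{\,l},
$$
where $z=(z_1,\dots,z_q)$ is a submersion defining $\sF$, and $s_0$ generates $\sA$. We call a local section of $\sA$ \emph{basic} if it has the form $b(z)s_0$. For another choice $(z',s_0')$, the function $(s'_0/s_0)^l$ is the Jacobian of $z$ with respect to $z'$. So the notion does not depend on the choices.

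The $k$-jets of basic sections form a subbundle $\sP^k\subset J^k\sA$. We have $\sP^0=\sA$, and there are exact sequences
\begin{equation}\label{eq:jets}
0\to\Sym^kN_\sF^*\otimes\sA\to\sP^k\to\sP^{k-1}\to0.
\end{equation}
In the frames given by the charts $(z,s_0)$, the transition functions of $\sP^k$ are constant on the leaves. So there is a parallel transport in $\sP^k$ along the leaves, and the jets of basic sections are parallel.
\end{say}

\begin{lemma}\label{lemma:jets}
Let $f:\p^1\to X\setminus\Sing(\sF)$ have $\sA$-degree $1$. Suppose that $T_{\p^1}$ maps to a subbundle of $f^*N_\sF$ with quotient $\sO(1)^{\oplus q-1}$. Then:
\begin{enumerate}
\item $f^*\sP^1\cong\sO^{\oplus q+1}$;
\item the map $H^0(\p^1,f^*\sP^2)\to H^0(\p^1,f^*\sP^1)$ is bijective;
\item every global section of $f^*\sP^2$ is locally of the form $f^*j^2s$, with $s$ basic.
\end{enumerate}
\end{lemma}

\begin{proof}
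Restriction of jets gives a surjection $f^*\sP^1\to J^1\sO(1)\cong\sO^{\oplus2}$. Its kernel is $(f^*N_\sF/T_{\p^1})^*\otimes\sO(1)\cong\sO^{\oplus q-1}$. This proves (1). The map in (2) is injective by \eqref{eq:jets}, since $f^*N_\sF$ is ample.

Let $\sB_0$ be the sheaf-theoretic inverse image under $f$ of the sheaf of basic sections. Locally, $z\circ f$ parametrizes a smooth germ of curve in $\bC^q$. Let $\sB_j\subset\sB_0$ consist of the germs $b(z)s_0$ such that $b$ vanishes to order at least $j$ along this curve. Then
$$
\sB_j/\sB_{j+1}\cong\Sym^j(f^*N_\sF/T_{\p^1})^*\otimes\sO(1)
$$
is a direct sum of copies of $\sO(1-j)$. Since $H^1(\p^1,\sO)=H^1(\p^1,\sO(-1))=0$, we find
$$
h^0(\p^1,\sB_0/\sB_3)=2+(q-1)=q+1.
$$
The map $s\mapsto f^*j^2s$ embeds $\sB_0/\sB_3$ in $f^*\sP^2$. Comparing dimensions gives (2) and (3).
\end{proof}

\subsection{Foliations on $Q^n$}

Here we determine the Mukai foliations of rank at least $5$ on quadrics. We need some linear algebra.

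\begin{lemma}\label{lemma:linear}
Let $T$ and $E$ be vector spaces with $\dim E\ge5$, and $\qf$ a nondegenerate quadratic form on $T$. Let $\cB\subset\Hom(T,E)$ be a subspace containing a surjective map $B_0$. Suppose that $\{B(z):B\in\cB\}$ has dimension at most $2$ whenever $\qf(z)=0$. Then either $\dim\cB\le2$, or $\cB\subset\bC B_0+T^*\otimes\eta$ for some $\eta\in E$.
\end{lemma}

\begin{proof}
View elements of $\cB$ as $E$-valued linear polynomials. The components of $B_0$ form a regular sequence. So the Koszul complex defined by $B_0\wedge(\cdot)$ on $\Sym T^*\otimes\wedge^\bullet E$ is exact in degrees less than $\dim E$.

We first show that
\begin{equation}\label{eq:wedge}
B_0\wedge B\wedge B'=0\qquad\text{for all }B,B'\in\cB.
\end{equation}
By assumption, $B_0\wedge B\wedge B'=\qf\,\Theta$ with $\Theta$ linear. Since $B_0\wedge\Theta=0$, we have $\Theta=B_0\wedge\theta$ for some $\theta\in\wedge^2E$. Suppose that $\theta\ne0$. For general $z$, the image of $\theta$ in $\wedge^2(E/\bC B_0(z))$ is decomposable, so $\theta\wedge\theta\wedge B_0(z)=0$. As $B_0$ is surjective and $\dim E\ge5$, we get $\theta\wedge\theta=0$. Thus $\theta$ spans $\wedge^2\Pi$ for a plane $\Pi\subset E$.

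From $\theta\wedge B_0\wedge B=0$ we see that $B$ is a constant multiple of $B_0$ modulo $\Pi$. The same holds for $B'$. Subtracting these multiples, we may assume that $B$ and $B'$ take values in $\Pi$. Then $\qf$ is a $2\times2$ determinant of linear forms, and has rank at most $4$. This contradicts $\dim T\ge5$, and proves \eqref{eq:wedge}.

Suppose that, for some $B\in\cB$, the zero set of $B_0\wedge B$ has codimension at least $2$. By \eqref{eq:wedge}, any $B'\in\cB$ is a combination of $B_0$ and $B$ away from this set. The coefficients are regular and homogeneous of degree $0$, hence constant. So $\dim\cB=2$.

Otherwise, for each $B\in\cB\setminus\bC B_0$, the coefficients of $B_0\wedge B\ne0$ have a common factor $b$ of positive degree. It cannot have degree $2$, since $B_0$ would then take values in a plane. So $b$ is linear. By exactness, $B_0\wedge B=b\,B_0\wedge\eta$ for some $\eta\in E$, and then $B\in\bC B_0+b\otimes\eta$. By \eqref{eq:wedge}, all the vectors $\eta$ obtained in this way are proportional.
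\end{proof}

\begin{prop}\label{prop:quadric}
A Mukai foliation $\sF$ of rank $r\ge5$ and codimension $q$ on $X=Q^n$ is as in Theorem~\ref{thm:mukai}\textup{(2)} or \textup{(3)}.
\end{prop}

\begin{proof}
Let $\hat X=\{\qf=0\}\subset V\setminus\{0\}$ be the cone over $X$, and $\langle\cdot,\cdot\rangle$ the bilinear form of $\qf$. We have $\det N_\sF\cong\sO_X(q+2)$. View $\omega$ as a homogeneous $q$-form on $\hat X$. In the notation of \ref{say:basic},
$$
d\omega=(q+2)s_0^{q+1}ds_0\wedge dz_1\wedge\dots\wedge dz_q.
$$
The kernel $\hat\sF_v\subset v^\perp$ of $d\omega$ at $v$ depends only on $[v]$, and maps isomorphically to $\sF_{[v]}$. These kernels form a subbundle $\sF(-1)\subset V\otimes\sO$ on $X\setminus\Sing(\sF)$. Let $\sE\subset V^*\otimes\sO$ be its annihilator. It has rank $q+2$ and determinant $\sO(-2)$. We also write $\sE$ for its pullback to the cone, which has the section $u_0:v\mapsto\langle v,\cdot\rangle$.

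Work near a general point $v$, and set $T=v^\perp/\bC v$ and $E=V^*/\sE_v=\hat\sF_v^*$. The second fundamental form $u\mapsto B_u=(du\bmod\sE)$ is a linear map $\sE_v\to\Hom(T,E)$. Let $\cB$ be its image. The map $B_0=B_{u_0}$ sends $z$ to $\langle z,\cdot\rangle|_{\hat\sF_v}$, so it is surjective.

A general isotropic $z\in T$ is tangent to a line $\ell\subset X$ that avoids $\Sing(\sF)$. The bundle $\sE|_\ell$ has degree $-2$ and is contained in a trivial bundle. So it contains a constant subspace $U_\ell\subset V^*$ of dimension at least $q$, and $B_u(z)=0$ for $u\in U_\ell$. Hence Lemma~\ref{lemma:linear} applies to $\cB$. We distinguish three cases.

\smallskip

\emph{Case 1: $\dim\cB=1$.} Let $\sU\subset\sE$ be the kernel of the second fundamental form, so that $\sE=\sU\oplus\sO u_0$. For a section $u$ of $\sU$, write $du\equiv\alpha\otimes u_0$ modulo $\sU$, with $\alpha$ a $1$-form. Differentiating and reducing modulo $\sE$ gives $\alpha\wedge B_0=0$. Since $B_0$ has rank at least $2$, we get $\alpha=0$. So $\sU$ is a constant subspace of $V^*$, of dimension $q+1$. Then $\sF$ is induced by a linear projection, and $\det N_\sF$ has degree at most $q+1$. This is a contradiction.

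\smallskip

\emph{Case 2: $\dim\cB=2$.} Now the kernel $\sU$ has rank $q$. If $B_0,B_1$ is a basis of $\cB$, then $B_0\wedge B_1$ is not divisible by $\qf$, as we saw in the proof of Lemma~\ref{lemma:linear}. Hence $\sU_v=U_\ell$ for a general line $\ell$ through $[v]$. So $\sU$ is constant along general lines. Their directions span $T$, so $\sU$ is a constant subspace $U\subset V^*$. Let $L_1,\dots,L_q$ be a basis of $U$.

The set $X'=\{[v]\in X:u_0(v)\notin U\}$ has a complement of codimension at least $r+1\ge3$. Hence $H^1(X',\sO)=0$. On $X'$, the section $u_0$ gives an exact sequence of vector bundles
$$
0\to\sO\to(V^*/U)\otimes\sO(1)\to\sG\to0.
$$
Since $U\subset\sE$, we can write $d\omega=dL_1\wedge\dots\wedge dL_q\wedge\alpha$ with $\alpha\in H^0(X',\sG)$. By the vanishing above, $\alpha$ lifts to a $1$-form on $V$ with linear coefficients.

The constant $(q+2)$-form $\kappa=dL_1\wedge\dots\wedge dL_q\wedge d\alpha$ restricts to zero on $\hat X$. So $\kappa\wedge\langle v,\cdot\rangle=0$ for all $v\in\hat X$, and then for all $v\in V$. As $q+2<\dim V$, we get $\kappa=0$. Thus $d\alpha=\sum dm_i\wedge dL_i$ for some linear forms $m_i$, and $\alpha-\sum m_i\,dL_i=d\qf'$ for a quadratic form $\qf'$. We conclude that $d\omega=dL_1\wedge\dots\wedge dL_q\wedge d\qf'$. So $\sF$ is induced by $(L_1,\dots,L_q,\qf')$, as in Theorem~\ref{thm:mukai}(2).

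\smallskip

\emph{Case 3: $\dim\cB\ge3$.} By Lemma~\ref{lemma:linear}, $\cB\subset\bC B_0+T^*\otimes\eta$. The vector $\eta$ is unique up to a scalar, so near $v$ it lifts to a holomorphic section $\tilde\eta$ of $V^*\otimes\sO$. Set $\sE'=\sE+\sO\tilde\eta$, and denote the second fundamental form of $\sE'$ by $B'$. Then $B'_0=B'_{u_0}$ has rank $r-1\ge4$.

Write $\sE=\sU\oplus\sO u_0$, where $\sU$ now consists of the sections $u$ with $B_u=b_u\otimes\eta$ for some $1$-form $b_u$. For such $u$ we have $B'_u=0$, and $du\equiv b_u\otimes\tilde\eta+\alpha_u\otimes u_0$ modulo $\sU$. Differentiating and reducing modulo $\sE'$ gives
$$
b_u\wedge B'_{\tilde\eta}+\alpha_u\wedge B'_0=0.
$$
Hence $b_u\wedge\alpha_u\wedge B_0'=0$, and so $b_u\wedge\alpha_u=0$. If $b_u\ne0$, write $\alpha_u=\lambda_ub_u$. Then $B'_{\tilde\eta}+\lambda_uB'_0$ is $b_u$ times a vector. As $\dim\cB\ge3$, we can choose $u_1,u_2$ with $b_{u_1},b_{u_2}$ independent. The map $(\lambda_{u_1}-\lambda_{u_2})B_0'$ has rank at most $2$, so $\lambda_{u_1}=\lambda_{u_2}$. It follows that $B'_{\tilde\eta}+\lambda_{u_1}B_0'=0$.

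Thus the image of $B'$ is $\bC B_0'$. The argument of Case 1 gives $\sE'=(U'\otimes\sO)\oplus\sO u_0$, for a constant subspace $U'\subset V^*$ of dimension $q+2$. So $\sF$ contains the foliation induced by the linear projection $\varphi:X\map\p^{q+1}$ defined by $U'$.

Let $C\subset V$ be the annihilator of $U'$. The fiber of $\varphi$ through $[v]$ is the affine hypersurface $\{c\in C:\qf(c)+2\langle v,c\rangle=0\}$. For general $v$, the linear form $\langle v,\cdot\rangle|_C$ is nonzero, and it does not divide $\qf|_C$ unless $\qf|_C=0$. So the general fiber is irreducible. By \cite[Lemma 6.7]{AD13}, $\sF$ is then the pullback of a rank $1$ foliation $\sC$ on $\p^{q+1}$. The base locus of $\varphi$ has dimension at most $r-1$, and its critical locus has dimension at most $q+1$. So $\varphi$ is a submersion in codimension $1$, and $\det N_\sF\cong\varphi^*\det N_\sC$. Hence $\det N_\sC\cong\sO(q+2)$ and $\sC\cong\sO_{\p^{q+1}}$, as in Theorem~\ref{thm:mukai}(3).
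\end{proof}

\subsection{Examples}

\begin{exmp}\label{ex:sharp}
Let $r/2<d\le r$ and $n>\max(r,2)$. Let $X\subset\p^{n+1}$ be a smooth hypersurface of degree $r-d+1$, so that $n+1-\iota_X=r-d$. A general linear projection $X\map\p^{n-r}$ is a submersion in codimension $1$. It induces a foliation of rank $r$ and index $\iota_X-(n-r+1)=d$.
\end{exmp}

\begin{exmp}[{compare \cite[4.3]{AD13}}]\label{ex:grass}
Let $1\le d\le r/2$, set $j=r-2d$, and take $m\ge j+4$. A surjection $\bC^{m+d}\to\bC^m$ gives a map between Grassmannians of $2$-dimensional subspaces,
$$
\varphi:X=G(2,m+d)\map G(2,m).
$$
It is a submersion in codimension $1$, and $\varphi^*\sO(1)\cong\sO(1)$. So it induces a foliation of rank $2d$ and index $d$.

The diagonal torus of $\mathrm{PGL}_m$ acts freely on the points of $G(2,m)$ where at most one Pl\"ucker coordinate vanishes. The remaining points form a set of codimension $2$. Hence the orbits of a $j$-dimensional subtorus define a saturated subsheaf $\sO^{\oplus j}$ of the tangent bundle. Its pullback under $\varphi$ is a foliation of rank $r$ and index $d$. The coindex of $X$ is $m+d-3$, which is unbounded.
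\end{exmp}

\begin{exmp}\label{ex:families}
Let $r\ge3$, and let $\sM$ be an ample line bundle on any projective manifold $Y$. Consider $\p_Y\big(\sM^{\oplus r+1}\oplus(\sM^r)^{\oplus k+1}\big)$, with fiber coordinates $x_0,\dots,x_r,y_0,\dots,y_k$. Let $\xi$ be the tautological class, which is ample, and $\mu$ the pullback of $c_1(\sM)$. Then $x_i$ has class $\xi-\mu$, and $y_i$ has class $\xi-r\mu$.

Take $k=1$, and let $X$ be the whole bundle. The twisted vector fields $\partial_{x_2},\dots,\partial_{x_r}$ and $y_0\partial_{x_0}+y_1\partial_{x_1}$ commute, and are independent in codimension $1$. They generate a foliation $\sF\subset T_{X/Y}$ of rank $r$, with
$$
-K_\sF=(r-1)(\xi-\mu)+(r-1)\mu=(r-1)\xi.
$$

Now take $k=r$, and let $X$ be the smooth quadric bundle $\sum x_iy_i=0$. The map $X\map Y\times\p^r$ given by the $y_i$ is a submersion in codimension $1$. It induces a foliation $\sF$ of rank $r$, with
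$$
-K_\sF=\big(2r\xi-r(r+1)\mu\big)-(r+1)(\xi-r\mu)=(r-1)\xi.
$$
When $Y$ is a point, this is a del Pezzo foliation on $Q^{2r}$ for which the closures of the general leaves have no common point. By \cite[Proposition 5.3]{AD13}, its general log leaf is not log canonical.
\end{exmp}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:dP} and \ref{thm:mukai}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sA$ be the ample generator of $\Pic(X)$, and set $d=\iota_\sF$ and $q=n-r$. Fix a minimal dominating family $H$. Since $X$ has no nonzero holomorphic $q$-form, $\det N_\sF$ is not trivial. By \ref{say:bott}, the general member of $H$ is not tangent to $\sF$. So Proposition~\ref{prop:fiber} applies. As $\rho(X)=1$, the quotient $Y$ is a point. Hence
$$
\sW=T_X,\qquad\iota_X=p+2,\qquad n+1-\iota_X\le r-d.
$$
This is the required inequality. It says that $\det N_\sF\cong\sA^l$ with $l=\iota_X-d\ge q+1$.

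Suppose that $\sF$ is induced by a linear projection. Pulling back a generator of $\omega_{\p^q}(q+1)$ gives a nonzero section of $\det N_\sF^*\otimes\sA^{q+1}$. So $l\le q+1$, and equality holds.

Conversely, assume from now on that $l=q+1$.

\medskip

\emph{Step 1: a general line lifts $1$-jets to $2$-jets.}
By Proposition~\ref{prop:span}, the map $T_f^+\to f^*N_\sF$ is generically surjective for general $f$. So $f^*N_\sF$ is ample of degree $q+1$, that is, $f^*N_\sF\cong\sO(2)\oplus\sO(1)^{\oplus q-1}$. The nonzero map $T_{\p^1}\to f^*N_\sF$ is an isomorphism onto the first summand. Thus the maps $f\in M$ satisfying the hypotheses of Lemma~\ref{lemma:jets} form a dense open subset $M^\circ$, stable under reparametrization. The open set $X'=\ev_0(M^\circ)$ contains complete curves. As $\rho(X)=1$, its complement has codimension at least $2$.

For $f\in M^\circ$ and $x=f(0)$, Lemma~\ref{lemma:jets} gives a linear map
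$$
\nu_f:\ \sP^1_x\ \cong\ H^0(\p^1,f^*\sP^1)\ \cong\ H^0(\p^1,f^*\sP^2)\ \longrightarrow\ \sP^2_x ,
$$
which splits the projection $\sP^2_x\to\sP^1_x$. By Grauert's theorem, it depends holomorphically on $f$.

\medskip

\emph{Step 2: if $(f,g)$ is a general chain and $u\in H^0(\p^1,f^*\sP^2)$, then the pullback under $g$ of the jet $u(0)$ is the $2$-jet at $0$ of a global section of $g^*\sA\cong\sO(1)$.}

Apply Lemma~\ref{lemma:move} with $\sD=\sF$, and use the notation of \ref{say:surfaces}. By Lemma~\ref{lemma:jets}(3), there is a basic section $s$ near $x_1$ such that $u=f^*j^2s$ near $\infty$. Since $e_1$ contracts $\sigma_1$ to $x_1$, the section $e_1^*j^2s$ of $e_1^*J^2\sA$ is defined on a neighborhood of the whole curve $\sigma_1$. Let $\xi$ be its restriction to $2\sigma_1$.

We check that $\xi$ extends to the fibers near $o$. For $t$ close to $o$, we have $f_t\in M^\circ$. Since $\beta(f_t)$ is constant, the image of $\partial f_t/\partial t$ in $f_t^*N_\sF$ vanishes to order $2$ at $\infty$. Its image in the quotient $\sO(1)^{\oplus q-1}$ is therefore zero. So
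$$
\partial f_t/\partial t\equiv df_t(\vartheta_t)\pmod{f_t^*\sF}
$$
for a vector field $\vartheta_t$ on $\p^1$ that vanishes at $\infty$ and is holomorphic in $t$. The vector field $\partial/\partial t-\vartheta_t$ is defined near the fiber of $\pi_1$ over $o$. It is tangent to $\sigma_1$, and $e_1$ maps its orbits into leaves of $\sF$. Parallel transport along these orbits carries $u$ to a global section $u_t$ of $f_t^*\sP^2$. As $j^2s$ is parallel, $u_t=f_t^*j^2s$ near $\infty$. So $u_t$ extends the restriction of $\xi$.

The bundle $J^2\sA$ is filtered with quotients $\Sym^j\Omega^1_X\otimes\sA$, for $0\le j\le2$. Every fiber of $\pi_1$ gives a free curve of $\sA$-degree $1$. Hence $(e_1^*J^2\sA)(-2\sigma_1)$ has no nonzero section on any fiber. By Lemma~\ref{lemma:extension}, $\xi$ extends to a section of $e_1^*J^2\sA$, which restricts to $u$ over $o$. Restricting to $\tau_1$, we obtain a section $\tilde u$ of $\gamma^*J^2\sA$ with $\tilde u(o)=u(0)$.

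Now set $\sL=e_2^*\sA$. It has degree $1$ on the fibers of $\pi_2$, so the natural map $\pi_2^*\pi_{2*}\sL\to J^1_{S_2/\Gamma}\sL$ to the bundle of relative $1$-jets is an isomorphism. We thus have maps of vector bundles
$$
e_2^*J^2\sA\ \longrightarrow\ J^2_{S_2/\Gamma}\sL\ \longrightarrow\ J^2_{S_2/\Gamma}\sL\,\big/\,\pi_2^*\pi_{2*}\sL\ \cong\ (\Omega^1_{S_2/\Gamma})^{\otimes2}\otimes\sL .
$$
By \eqref{eq:degree}, the last line bundle has degree at most $-\deg\gamma^*\sA<0$ on $\tau_2$. So the image of $\tilde u$ in it is zero. At $o$, this is the assertion of Step 2.

\medskip

\emph{Step 3: $\nu_f$ depends only on $f(0)$.}
Let $(f_1,f_2)$ be a general chain with node $x$, and let $w\in\sP^1_x$. By \eqref{eq:jets}, $b=\nu_{f_1}(w)-\nu_{f_2}(w)$ is a quadratic form on $(N_\sF)_x$ with values in $\sA_x$. For $g$ in a dense subset of $\ev_0^{-1}(x)$, Step 2 applies to both $(f_1,g)$ and $(f_2,g)$. Then $g^*b$ is the $2$-jet of a global section of $\sO(1)$ whose $1$-jet at $0$ vanishes. Such a section is zero, so $b$ vanishes on $g'(0)$.

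For general $g$, the space $T_g^+(0)$ surjects onto $(N_\sF)_x$. By \ref{say:minimal}(a), the classes of the vectors $g'(0)$ are therefore dense in $(N_\sF)_x$. Hence $b=0$. By continuity, $\nu_{f_1}=\nu_{f_2}$ on all of $M^\circ\times_XM^\circ$. Since $\ev_0$ is smooth, the maps $\nu_f$ descend to a holomorphic splitting $\nu:\sP^1\to\sP^2$ over $X'$.

\medskip

\emph{Step 4: conclusion.}
The rule $j^2s\mapsto j^1(j^1s)$ embeds $\sP^2$ in $J^1\sP^1$, compatibly with the projections to $\sP^1$. So $\nu$ defines a holomorphic connection on $\sP^1|_{X'}$. For $f\in M^\circ$, its curvature $R$ gives a map
$$
T_{\p^1}\otimes f^*T_X\to\End(f^*\sP^1).
$$
The source is ample and the target is trivial, so $R(f'(0),\cdot)=0$. As $\sW=T_X$, we get $R=0$.

The Fano manifold $X$ is simply connected, and hence so is $X'$. Thus $\sP^1|_{X'}$ has a holomorphic frame $u_0,\dots,u_q$. By Hartogs' theorem, each $u_i$ extends to a section of $J^1\sA$ on $X$. Let $L_i\in H^0(X,\sA)$ be its image. Then $u_i-j^1L_i$ is a section of $\Omega^1_X\otimes\sA$. It annihilates every vector $f'(0)$, because $\Hom(\sO(2),\sO(1))=0$. Using $\sW=T_X$ again, we get $u_i=j^1L_i$.

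So the jets $j^1L_i$ form a frame of $\sP^1$ on $X'$. Where $L_0\ne0$, the sections
$$
j^1L_i-(L_i/L_0)\,j^1L_0=d(L_i/L_0)\otimes L_0\qquad(1\le i\le q)
$$
form a frame of $N_\sF^*\otimes\sA$, by \eqref{eq:jets}. Therefore $(L_0:\dots:L_q):X\map\p^q$ is dominant and induces $\sF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}]
We may assume that $X\not\cong\p^n$. Write $\det\sF\cong\sA^{r-1}$ with $\sA$ ample. We use the following known results, none of which restricts the singularities of $\sF$.
\begin{enumerate}
\item[(i)] $\sF$ is algebraically integrable (\cite[Theorem 1.1]{AD13}), and its general log leaf has $\tilde\Delta\ne0$ (\cite[Section 2]{AD19}; see also \cite{Ara18}). In particular, $\sF$ is not induced by an almost proper map.
\item[(ii)] Let $\sL$ be an ample line bundle on a normal projective variety $F$ of dimension $r$, with $(K_F+(r-1)\sL)\cdot\sL^{r-1}<0$. Then $(F,\sL)$ has sectional genus $0$ and $\Delta$-genus $0$ (\cite{Hor10}). So $\sL$ embeds $F$ as a variety of minimal degree (\cite[Section 5]{Fuj90}).
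\item[(iii)] Let $H$ be a dominating family of lines, with quotient $\psi:X\map Y$. Suppose that $f^*\sF\cong\sO(1)^{\oplus r-1}\oplus\sO$ for general $f$, and that $\sF\not\subset T_{X/Y}$. Then $r\le 3$, and $\psi$ makes $X$ a $\p^m$-bundle over $\p^k$ (\cite[Proposition 7.13]{AD13}).
\end{enumerate}

Set $\sL=\tilde e^*\sA$, so that $K_{\tilde F}+(r-1)\sL\sim-\tilde\Delta$. By (i) and (ii), $\tilde F$ is a variety of minimal degree, of dimension $r\ge3$. Hence it is covered by lines. Either $\rho(\tilde F)=1$, or $\tilde F$ is a smooth scroll $\p_{\p^1}\big(\bigoplus\sO(a_i)\big)$ with $1\le a_1\le\dots\le a_r$. In the second case, $\tilde\Delta$ is linearly equivalent to $\sL$ plus $2-\sum a_i$ fibers. Since $\tilde\Delta$ is effective, $a_1+\dots+a_{r-1}\le2$, and so $r=3$.

In particular, $X$ is covered by lines. Choose a dominating family of lines $H$ with $p$ maximal, and let $\psi:X\map Y$ be its quotient.

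Suppose first that $\sF\subset T_{X/Y}$. The inclusion is strict by (i). By Lemma~\ref{lemma:forms} and \ref{say:bott}, the general member of $H$ is not tangent to $\sF$. Proposition~\ref{prop:fiber} gives $\omega_Z^{-1}\cong\sA^{p+2}|_Z$ and $\dim Z\le p+2$ for the general fiber $Z$. By the Kobayashi--Ochiai theorem \cite{KO73}, $Z$ is a projective space or a quadric, and $\sA|_Z\cong\sO(1)$. So $\sF$ restricts to a del Pezzo foliation on $Z$. If $Z$ is a quadric, this restriction is induced by a linear projection, by Theorem~\ref{thm:main}. We are in case (1) if $Y$ is a point, and in case (2) otherwise.

Suppose now that $\sF\not\subset T_{X/Y}$. For general $f$, the bundle $(f^*\sF)^+$ is nonzero and lies in $f^*T_{X/Y}$, so $\sF\cap T_{X/Y}\ne0$. Thus $\psi\circ\tilde e$ is not constant, and its general fiber is complete and positive-dimensional. Let $D\subset X$ be the closure of the preimage of a general very ample divisor on $Y$. Then $\tilde e^*D$ is a nonzero effective Cartier divisor that misses some complete curve in $\tilde F$. Hence $\rho(\tilde F)\ge2$, so $r=3$ and $\tilde F$ is a scroll.

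The planes of this scroll provide a one-parameter family of lines through a general point of $X$. By the choice of $H$, we have $p\ge1$. Therefore $\deg f^*N_\sF=(p+2)-2>0$, and by \ref{say:bott} the general member of $H$ is not tangent to $\sF$. The summands of $f^*\sF$ then have degree at most $1$, so $f^*\sF\cong\sO(1)^{\oplus2}\oplus\sO$. By (iii), we are in case (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mukai}]
Since $r\ge5$, we have $\iota_\sF=r-2>r/2$. Theorem~\ref{thm:main} gives $\iota_X\ge n-1$, and yields case (1) when $\iota_X=n-1$. Otherwise $X\cong Q^n$ by \cite{KO73}, and Proposition~\ref{prop:quadric} applies.
\end{proof}

\end{document}
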